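\documentclass[a4paper]{llncs}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{prob}{Problem}
\newcommand{\setN}{\mathbb N}
\newcommand{\setR}{\mathbb R}
\newcommand{\setZ}{\mathbb Z}
\newcommand{\calE}{\mathcal E}
\newcommand{\calV}{\mathcal V}
\newcommand{\inv}{\mathit{Inv}}
\newcommand{\round}{\mathit{round}}
\newcommand{\norm}{\mathit{norm}}

\title{A Short Proof that Codiagnosability is PSPACE-Complete
  for Discrete Event and Timed Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  F.~Cassez proved that codiagnosability, with or without a prescribed
  delay, is PSPACE-complete for finite automata (FA) and timed
  automata (TA). We give a short proof that treats both models at
  once. It uses one product, finite runs only, and no outside result
  except Savitch's theorem. The product is invariant under the
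  increasing bijections of the time axis that commute with adding $1$.
  This symmetry lets us round dates, which gives the algorithm, and
  repeat a piece of a run with the same integer duration, which bounds
  the delay. Independently, we show that codiagnosis under bounded
  resources, previously stated to be 2EXPTIME-complete, is
  undecidable.
\end{abstract}

\section{Introduction}

In \emph{fault diagnosis}, as formulated by M.~Sampath \emph{et
  al.}~\cite{Sampath95}, an observer sees some of the events of a known
system and must report an invisible fault within a bounded delay. For
FA, the existence of such an observer can be tested in polynomial time
by running a faulty and a fault-free copy of the system side by
side~\cite{Jiang01,Yoo02}. S.~Tripakis~\cite{Tripakis02} carried this
method over to TA, where the problem is PSPACE-complete.

\emph{Codiagnosis}~\cite{Debouk00,Qiu06} involves $n$ observers that
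do not communicate, and each fault must be reported by at least one of
them. The main theorem of F.~Cassez~\cite{Cassez10} is that
codiagnosability is PSPACE-complete for FA and TA, whether or not the
delay is prescribed, and that the optimal delay is computable in
polynomial space.

The upper bounds in~\cite{Cassez10} use three products. The first
handles a prescribed delay. The other two are B\"uchi automata that
look for an infinite undetected run. For FA, a flag checks that the
faulty copy keeps moving. For TA, an extra automaton excludes Zeno
runs, which take infinitely many steps in finite time. The products
are analysed with the region graph~\cite{AlurDill94} and with
finite-word and B\"uchi intersection theorems. A bound on the delay
is then extracted from the B\"uchi products, as in the case of one
observer~\cite{Cassez09}. K.~Zhang~\cite{Zhang20} later gave a PSPACE
algorithm for FA that needs no liveness assumption; it does not cover
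TA.

\paragraph{Our Contribution.}
We prove the whole theorem without infinite runs. We write the usual
product with dates in place of clock values, so that it is visibly
invariant under a group of deformations of time. Look at a long
undetected run once per time unit after the fault. Two of the states
seen must be of the form $s$ and $h(s)$, with $h$ in the group. If
$\sigma$ is the path between them, then
\[
  \sigma,\ h(\sigma),\ h^2(\sigma),\ \dots
\]
fit end to end and all have the same positive integer duration. Thus
codiagnosability is codiagnosability for one explicit delay. The two
B\"uchi products, their emptiness tests and the treatment of Zeno runs
are no longer needed. The same invariance justifies the algorithm, so
the region graph theorem is not needed either.

Several ingredients are known. The product and the criterion behind it
come from~\cite{Qiu06,Cassez10}. The deformations are the \emph{timed
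  automorphisms} of~\cite{Bojanczyk12,Clemente22}, and reset dates are
used in~\cite{Fraenzle20,Clemente22}. Rounding by the order of
fractional parts is the idea underlying regions~\cite{AlurDill94}. For
FA, our delay bound reduces to the usual pigeonhole argument
(cf.~\cite{Yoo02}). The lower bound is Cassez's reduction from
D.~Kozen's problem~\cite{Kozen77}, with an intermediate reduction
removed. What we add is the use of the symmetry on whole witnesses, to
obtain all the upper bounds from one product.

Section~6 of~\cite{Cassez10} states a separate result: codiagnosis by
deterministic TA with bounded resources is 2EXPTIME-complete. That
statement cannot be reproved, as we show that the problem is
undecidable.

\paragraph{Organisation of the Paper.}
Section~\ref{sec-prelim} fixes the notation and
Section~\ref{sec-problems} presents the problems and the product.
Section~\ref{sec-algo} proves the main theorem
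(Theorems~\ref{thm-delta}--\ref{thm-delay}). Section~\ref{sec-dta}, on
bounded resources, plays no part in that proof.

\section{Preliminaries}\label{sec-prelim}

$\Sigma$ is a finite alphabet. The silent action $\tau$ and the fault
$f$ are two further letters. Integers are written in binary. We use
Savitch's theorem~\cite{Savitch70} in this form: if a nondeterministic
machine accepts a language in polynomial space, then the language and
its complement are in PSPACE.

\subsection{Timed Automata}

A TA $A=(L,l_0,X,\Sigma\cup\{\tau,f\},E,\inv)$ has finite sets $L$ of
locations, $X$ of clocks and $E$ of transitions. A transition
$(\ell,g,a,R,\ell')$ has a guard $g$, a label $a$ and a set
$R\subseteq X$ of clocks to reset. Guards are conjunctions of
constraints $x\bowtie c$ with $c\in\setZ$ and
${\bowtie}\in\{<,\leq,=,\geq,>\}$. The invariants $\inv(\ell)$ are
such conjunctions using only $<$ and $\leq$. We let $M$ be the largest
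$|c|$ in $A$, or $0$ if there is none.

A \emph{run} starts in $l_0$ at date $0$ with all clocks at $0$, and
is a finite sequence of delays and transitions. A delay adds the same
non-negative real to the date and to every clock. A transition
requires its guard to hold and sets the clocks of $R$ to $0$. The
invariant of the current location must hold throughout.

An FA has no clocks and no delays. Its \emph{date} is the number of
transitions taken so far. An automaton is \emph{deterministic} if it
has no $\tau$-transition and distinct transitions with the same source
and label have disjoint guards.

\subsection{Timed Automorphisms}\label{sec-auto}

Let $H$ be the group of increasing bijections $h:\setR\to\setR$ such
that $h(t+1)=h(t)+1$ for all $t$. It contains the translations. For an
integer $N\geq 1$, we use two more kinds of elements. Both fix $0$,
and both are linear between the points specified.
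\begin{itemize}
\item \emph{Rounding.} Given fewer than $N$ reals, list their distinct
  fractional parts, together with $0$, as
  $0=\varphi_0<\dots<\varphi_k$. Then $k<N$. Send $z+\varphi_j$ to
  $z+j/N$ for all $z\in\setZ$ and $j\leq k$. This moves the given
  reals into $\frac1N\setZ$.
\item \emph{Centring.} Given $t\notin\frac1N\setZ$, fix every point of
  $\frac1N\setZ$, and send each point of $t+\setZ$ to the midpoint of
  its two neighbours in $\frac1N\setZ$. This moves $t$ into
  $\frac1{2N}\setZ$.
\end{itemize}

\subsection{Intersection Emptiness Problem}

The lower bound starts from a classical fact, whose proof we recall.

\begin{theorem}[D.~Kozen, \cite{Kozen77}]\label{thm-kozen}
  It is PSPACE-hard to decide whether complete deterministic FA
  $A_1,\dots,A_n$ over an alphabet $\Theta$, each with a set of final
  states, accept a common word.
\end{theorem}
\begin{proof}
  Take a one-tape machine that stays within $n$ cells, moves its head
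  at each step and has one accepting configuration $v$. Let $u$ be its
  initial configuration. Attach the control state to the scanned cell,
  so that configurations are words in $\Gamma^n$ and a step applies a
  rule $ab\to cd$ to two adjacent cells $j,j+1$. Let $\Theta$ consist
  of the pairs $(j,ab\to cd)$. The automaton $A_i$ stores cell $i$: it
  has states $\Gamma$ and a sink, starts in $u_i$ and accepts in
  $v_i$. The letter $(j,ab\to cd)$ takes $A_j$ from $a$ to $c$ and
  $A_{j+1}$ from $b$ to $d$. It sends their other states to the sink
  and is a loop in all other $A_i$. The common words are exactly the
  computations from $u$ to $v$. \qed
\end{proof}

\section{Fault Codiagnosis Problems}\label{sec-problems}

\subsection{Codiagnosers and Codiagnosability Problems}

Fix an FA or TA $A$ and a family $\calE=(\Sigma_i)_{1\leq i\leq n}$ of
subsets of $\Sigma$. The \emph{observation} $\pi_i(\varrho)$ of a run
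$\varrho$ is the sequence of its labels that lie in $\Sigma_i$. For
TA, and only for TA, it also includes their dates and the final date
of $\varrho$.

A run is \emph{non-faulty} if it contains no $f$. For
$\Delta\in\setN$, it is \emph{$\Delta$-faulty} if it contains an $f$
and its final date is at least $d+\Delta$, where $d$ is the date just
after its first $f$.\footnote{This is the convention implemented by
  the automaton $A^f(\Delta)$ of~\cite{Cassez10}. That paper also
  assumes that $A$ never blocks time. Our upper bounds do not need
  this assumption, and our hard instances satisfy it.}

\begin{definition}[$(\Delta,\calE)$-Codiagnoser]
  A \emph{$(\Delta,\calE)$-codiagnoser} is a tuple $(D_1,\dots,D_n)$
  of maps from observations to $\{0,1\}$ such that:
  \begin{itemize}
  \item if $\varrho$ is non-faulty, then $D_i(\pi_i(\varrho))=0$ for
    all $i$;
  \item if $\varrho$ is $\Delta$-faulty, then $D_i(\pi_i(\varrho))=1$
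    for some $i$.
  \end{itemize}
  If one exists, $A$ is \emph{$(\Delta,\calE)$-codiagnosable}. If one
  exists for some $\Delta$, $A$ is \emph{$\calE$-codiagnosable}.
\end{definition}

\begin{prob}[$(\Delta,\calE)$-Codiagnosability]\label{prob-delta}\mbox{}\\
  \textsc{Inputs:} $A$, $\calE$ and $\Delta$.\\
  \textsc{Problem:} Decide whether $A$ is $(\Delta,\calE)$-codiagnosable.
\end{prob}
\begin{prob}[Codiagnosability]\label{prob-codiag}\mbox{}\\
  \textsc{Inputs:} $A$ and $\calE$.\\
  \textsc{Problem:} Decide whether $A$ is $\calE$-codiagnosable.
\end{prob}
\begin{prob}[Optimal delay]\label{prob-delay}\mbox{}\\
  \textsc{Inputs:} $A$ and $\calE$.\\
  \textsc{Problem:} Find the least $\Delta$, if any, for which $A$ is
  $(\Delta,\calE)$-codiagnosable.
\end{prob}

\subsection{Necessary and Sufficient Condition for Codiagnosability}

The product $\calV$ runs copies $0,1,\dots,n$ of $A$. Copy $0$ is the
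actual system, and copy $i\geq1$ is a fault-free explanation of what
observer $i$ sees.

A \emph{state} of $\calV$ consists of locations $\ell_0,\dots,\ell_n$,
a current date $d\in\setR$, and a reset date $r_{i,x}\in[d-M-1,d]$ for
each copy $i$ and clock $x$. Clock $x$ of copy $i$ has the value
$d-r_{i,x}$, and these values must satisfy $\inv(\ell_i)$. A state is
\emph{initial} if all $\ell_i=l_0$ and all $r_{i,x}=d$, whatever $d$
is.

Copy $i$ can \emph{fire} a transition $(\ell_i,g,a,R,\ell')$ if its
clock values satisfy $g$. It then goes to $\ell'$ and sets
$r_{i,x}:=d$ for $x\in R$. There are three kinds of \emph{moves}
between states.
\begin{itemize}
\item \emph{Joint move.} Copy $0$ fires a transition with some label
  $a$, and so does each copy $i\geq1$ with $a\in\Sigma_i$, with the
  same label. For FA, $d$ becomes $d+1$. If $a=f$, the move is a
  \emph{fault}.
\item \emph{Private move.} One copy $i\geq1$ fires a transition whose
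  label is not in $\Sigma_i\cup\{f\}$.
\item \emph{Delay} (TA only). The date becomes some $d'\in[d,d+1]$,
  and each $r_{i,x}$ becomes $\max(r_{i,x},d'-M-1)$.
\end{itemize}
The maximum stops the clocks at $M+1$, which affects no guard or
invariant. As invariants are upper bounds, they hold throughout a
delay, and a delay can be cut in two at any intermediate date.

A \emph{$\Delta$-witness} is a finite path of $\calV$ from an initial
state that contains a fault and ends at a date at least $d+\Delta$,
where $d$ is the date just after its first fault.

\begin{lemma}\label{lem-nsc}
  $A$ is $(\Delta,\calE)$-codiagnosable iff there is no
  $\Delta$-witness.
\end{lemma}
\begin{proof}
  $D_i$ must be $0$ on the observations of non-faulty runs, and
  nothing is lost by making it $1$ elsewhere. So no codiagnoser exists
  iff there are a $\Delta$-faulty run $\varrho_0$ and non-faulty runs
  $\varrho_1,\dots,\varrho_n$ with $\pi_i(\varrho_i)=\pi_i(\varrho_0)$
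  for all $i$. The copies in a $\Delta$-witness perform such runs,
  with dates counted from its start.

  Conversely, take such runs. The $\Sigma_i$-transitions of
  $\varrho_i$ match those of $\varrho_0$ one to one, and its other
  transitions are private. For FA, go through the transitions of
  $\varrho_0$ in order. For each, let the copies involved first fire
  the pending private transitions that precede their matching
  transition, and then make the joint move. Finally fire the remaining
  private transitions. For TA, do this for the transitions of each
  date in turn, with delays in between and up to the common final
  date. The result is a $\Delta$-witness. \qed
\end{proof}

An element $h\in H$ acts on a state by acting on $d$ and all the
$r_{i,x}$, and it acts on a path state by state.

\begin{lemma}\label{lem-sym}
  Every $h\in H$ maps states to states, initial states to initial
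  states, moves to moves firing the same transitions, and
  $\Delta$-witnesses to $\Delta$-witnesses.
\end{lemma}
\begin{proof}
  These notions use dates only through copying, comparing, taking
  maxima and adding integers. All four operations are preserved by
  $h$. \qed
\end{proof}

\section{Algorithms for Codiagnosability Problems}\label{sec-algo}

Let $m=(n+1)|X|$ and $N=m+2$. A state $s$ contains $m+1<N$ dates. Let
$\round(s)$ be the state obtained by rounding them as in
Section~\ref{sec-auto}. Let $\norm(s)$ be obtained by translating $s$
to current date $0$ and then rounding. Both are images of $s$ under
elements of $H$.

\subsection{$(\Delta,\calE)$-Codiagnosability (Problem~\ref{prob-delta})}

\begin{theorem}\label{thm-delta}
  Problem~\ref{prob-delta} is PSPACE-complete for FA and for TA.
  Hardness holds for deterministic automata and each fixed
  $\Delta\geq1$.
\end{theorem}
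\begin{proof}
  \emph{Upper bound.} Start in the initial state $s$ of date $0$. (If
  $\inv(l_0)$ excludes it, there is no witness.) Run the following
  procedure, guessing only delays that are multiples of $\frac1{2N}$.
  \begin{enumerate}
  \item Guess a move $s\to s'$ and set $s:=\norm(s')$. Repeat until
    the move is a fault.
  \item While the current date is less than $\Delta$, guess a move
    $s\to s'$ and set $s:=\round(s')$. Then accept.
  \end{enumerate}
  All dates stored are multiples of $\frac1{2N}$ in $[-M-1,\Delta+1]$,
  so the space is polynomial. By Lemma~\ref{lem-nsc} and Savitch's
  theorem, it suffices to show that the procedure can accept iff there
  is a $\Delta$-witness.

  Suppose it accepts. Whenever it applies an element of $H$ to $s'$,
  apply that element to the whole path guessed so far. By
  Lemma~\ref{lem-sym} this maintains a path from an initial state to
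  $s$. Step~1 leaves the state after the first fault at date $0$, and
  rounding fixes $0$. So the final path is a $\Delta$-witness.

  Conversely, let the procedure follow a $\Delta$-witness move by
  move, and apply to the whole witness each element of $H$ that the
  procedure uses. If the next move is a delay ending outside
  $\frac1N\setZ$, first apply to the witness the centring map of that
  end date. This fixes $s$, whose dates lie in $\frac1N\setZ$, and
  makes the delay one that can be guessed. By Lemma~\ref{lem-sym} we
  always have a $\Delta$-witness, with the same number of moves. In
  Step~2 the state after its first fault has date $0$, so the
  procedure accepts at the end of the witness at the latest.

  \smallskip

  \emph{Lower bound.} Take $A_1,\dots,A_n$ as in
  Theorem~\ref{thm-kozen}. With fresh letters, let
  $\Sigma=\Theta\cup\{a_0,\dots,a_n,\#\}$ and
  $\Sigma_i=\Sigma\setminus\{a_0,a_i\}$. Build $B$ from the disjoint
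  union of the $A_i$ by putting a $\#$-loop on each final state and
  adding states $\iota$ (initial), $p$ and $e$, with transitions
  \[
    \iota\xrightarrow{a_i}\mathit{init}(A_i)\ \ (i\geq1),\qquad
    \iota\xrightarrow{a_0}p\xrightarrow{f}e\xrightarrow{\#}e,\qquad
    p\xrightarrow{\theta}p\ \ (\theta\in\Theta).
  \]
  For TA, add a clock $x$, reset by both transitions into $e$, and
  give $e$ the invariant $x<1$. In both models $B$ is deterministic
  and never blocks time.

  Let $\Delta\geq1$. Every $\Delta$-faulty run is labelled
  $a_0wf\#^k$ with $w\in\Theta^*$ and $k\geq1$, and every $w$ occurs
  in this way. Observer $i$ sees $w\#^k$. A non-faulty run with this
  observation contains $\#$, so it begins with some $a_j$, $j\geq1$.
  Moreover $j=i$, or observer $i$ would see $a_j$. Since $A_i$ has no
  timing constraints, such a run exists iff $A_i$ accepts $w$. By the
  criterion in the proof of Lemma~\ref{lem-nsc}, $B$ is
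  $(\Delta,\calE)$-codiagnosable iff the $A_i$ accept no common word.
  \qed
\end{proof}

\subsection{$\calE$-Codiagnosability (Problem~\ref{prob-codiag})}

In $\norm(s)$ the current date is $0$ and the reset dates are
multiples of $\frac1N$ in $[-M-1,0]$. So $\norm$ takes at most
\[
  K=|L|^{n+1}\,\bigl(N(M+1)+1\bigr)^{m}
\]
values. The number $K$ can be computed in binary in polynomial time.

\begin{proposition}\label{prop-bound}
  $A$ is $\calE$-codiagnosable iff it is $(K,\calE)$-codiagnosable.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem-nsc}, it suffices to turn a $K$-witness into a
  $\Delta$-witness for any $\Delta$. Let $d$ be the date just after
  its first fault. Cutting delays if necessary, we may assume that
  after this fault it visits states $s_0,\dots,s_K$ at dates
  $d,d+1,\dots,d+K$. There are $i<j$ with $\norm(s_i)=\norm(s_j)$, and
  hence $s_j=h(s_i)$ for some $h\in H$.

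  Let $\sigma$ be the part of the witness from $s_i$ to $s_j$. By
  Lemma~\ref{lem-sym}, $h^k(\sigma)$ is a path from $h^k(s_i)$ to
  $h^{k+1}(s_i)$. Its duration is $h^k(d+j)-h^k(d+i)=j-i\geq1$.
  Following the witness up to $s_i$ and then
  $\sigma,h(\sigma),\dots,h^{\Delta}(\sigma)$ gives a
  $\Delta$-witness. \qed
\end{proof}

\begin{theorem}\label{thm-codiag}
  Problem~\ref{prob-codiag} is PSPACE-complete for FA and for TA.
  Hardness holds for deterministic automata.
\end{theorem}
\begin{proof}
  For the upper bound, apply Theorem~\ref{thm-delta} with $\Delta=K$.
  For the lower bound, use the same automaton $B$, for which the
  answer is the same for all $\Delta\geq1$. \qed
\end{proof}

\subsection{Optimal Delay (Problem~\ref{prob-delay})}

\begin{theorem}\label{thm-delay}
  Problem~\ref{prob-delay} is solvable in polynomial space for FA and
  TA.
\end{theorem}
\begin{proof}
  Test $\Delta=0,1,\dots,K$ by Theorem~\ref{thm-delta}, reusing the
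  space, and return the first value that works. If there is none, no
  value works, by Proposition~\ref{prop-bound}. \qed
\end{proof}

This completes the proof of the main theorem.

\section{Codiagnosis with Deterministic Timed Automata}\label{sec-dta}

We turn to the separate question of bounded resources. A deterministic
TA with final locations defines a map $D_i$, equal to $1$ on the
observations it accepts. It has \emph{resource}
$(\Sigma_i,Z_i,\max_i,\frac1{m_i})$ if its alphabet is $\Sigma_i$, its
clocks are $Z_i$, and its constants are multiples of $\frac1{m_i}$ of
absolute value at most $\max_i$. As in~\cite{Cassez10}, it may have
any finite number of locations.

\begin{prob}[$\Delta$-DTA-Codiagnosability]\label{prob-dta}\mbox{}\\
  \textsc{Inputs:} A TA $A$, $\Delta\in\setN$ and $n$ resources.\\
  \textsc{Problem:} Decide whether some deterministic TA with these
  resources form a $(\Delta,\calE)$-codiagnoser for $A$.
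\end{prob}

For $n=1$, P.~Bouyer \emph{et al.}~\cite{Bouyer05} proved the problem
2EXPTIME-complete. The extension to all $n$ in~\cite[Section~6]{Cassez10}
rests on the claim that the resets can be chosen by state-based
strategies in certain finite games. The next theorem shows that this
claim fails. As in the undecidability of distributed
synthesis~\cite{Pnueli90}, we make two differently informed agents
agree on a computation.

\begin{theorem}\label{thm-undec}
  Problem~\ref{prob-dta} is undecidable, even for $n=2$, $\Delta=2$
  and $|Z_i|=\max_i=m_i=1$.
\end{theorem}
\begin{proof}
  Take a deterministic Turing machine $T$ with its input. Write its
  configurations as words over $\Gamma$, with end markers, so that
  steps are given by finitely many rewriting rules $\alpha\to\beta$.
  Let $u$ be the initial configuration and $v$ the only accepting one.
  We build an instance that is negative if $T$ accepts and positive if
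  $T$ halts and rejects. This suffices, because no decidable set
  contains all machines of the second kind and none of the
  first~\cite{Rogers67}.

  \paragraph{Clauses.}
  Let $\Gamma^{(1)},\Gamma^{(2)}$ be disjoint copies of $\Gamma$. Put
  $\Sigma_i=\Gamma^{(i)}\cup\{q,b_i,c_i\}$ and
  $I=\{\gamma^{(1)}\gamma^{(2)}\mid\gamma\in\Gamma\}^*$. A
  \emph{clause} is a pair $(w,C)$ described by a row of this table,
  where $\alpha\to\beta$ ranges over the rules.
  \[
  \begin{array}{l@{\qquad}l@{\qquad}l}
    \text{word} & C & \text{meaning of the row}\\ \hline
    w=u^{(1)} & \{c_1\} & u\in U_1\\
    w\in I\alpha^{(1)}\beta^{(2)}I & \{b_1,c_2\} &
      \text{successors of words of $U_1$ lie in $U_2$}\\
    w\in I & \{b_2,c_1\} & U_2\subseteq U_1\\
    w=v^{(1)} & \{b_1\} & v\notin U_1
  \end{array}
  \]
  Let $w_i\in\Gamma^*$ be spelled by the $\Gamma^{(i)}$-letters of
  $w$. Given $U_1,U_2\subseteq\Gamma^*$, call $c_i$ \emph{true} if
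  $w_i\in U_i$, and $b_i$ true if $w_i\notin U_i$. The clause is
  \emph{satisfied} if $C$ contains a true letter. All clauses of a row
  are satisfied iff its last column holds. So if $T$ accepts, no
  $U_1,U_2$ satisfy all clauses. If $T$ halts and rejects, its finite
  set of reachable configurations, taken as both $U_1$ and $U_2$,
  satisfies them all.

  \paragraph{The system.}
  At date $0$, $A$ performs $\tau$ or $f$ and then emits a word $w$
  over $\Gamma^{(1)}\cup\Gamma^{(2)}$. It emits $q$ at any date
  $t\in(0,1)$. Call $b_i$ \emph{punctual} if it occurs at date $1$,
  and $c_i$ punctual if it occurs at date $t+1$.
  \begin{itemize}
  \item After $\tau$, the word $w$ is arbitrary, and $q$ may be
    followed by one of $b_1,c_1,b_2,c_2$ at any date at which that
    letter is not punctual.
  \item After $f$, $A$ follows some clause $(w,C)$: after $w$ and $q$
    it must emit each letter of $C$ once, punctually.
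  \end{itemize}
  Afterwards $A$ only lets time pass. The word sets in the table are
  regular, so $A$ can be built with one clock that is never reset, one
  that is reset by $q$, and invariants for the deadlines. We show that
  the instance is positive iff some regular $U_1,U_2$ satisfy all
  clauses.

  \paragraph{If part.}
  Let $D_i$ read $w_i$ with a finite automaton for $U_i$, and reset
  its clock $z$ on $q$ iff $w_i\in U_i$. It accepts once it reads the
  true letter among $b_i,c_i$ with $z=1$, that is, punctually. This
  never happens in a non-faulty run. A $2$-faulty run has emitted all
  of $C$, so it happens for some $i$.

  \paragraph{Only if part.}
  Given a solution $(D_1,D_2)$, let $U_i$ be the set of
  $y\in\Gamma^*$ such that $D_i$, reading $y^{(i)}$ at date $0$ and
  $q$ at date $\frac12$, resets its clock $z$ on $q$. This set is
  regular because $z=0$ while $y^{(i)}$ is read.

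  For a clause $(w,C)$, take its faulty run with $t=\frac12$ and final
  date $4$. Some $D_i$ accepts its observation. Then $C$ contains a
  letter of index $i$, for otherwise a non-faulty run would give the
  same observation. Suppose this letter is not true. When it is read,
  either $z=\frac12$ (the letter is $b_i$ and $z$ was reset on $q$) or
  $z=\frac32$ (it is $c_i$ and $z$ was not). Postpone it by $\frac14$,
  keeping the final date. The value of $z$ becomes $\frac34$ or
  $\frac74$ respectively, and $z>1$ at date $4$ with or without the
  change. No guard or invariant with constants in $\{-1,0,1\}$ detects
  the difference, so $D_i$ still accepts. But the new observation
  comes from a non-faulty run, a contradiction. Hence every clause is
  satisfied. \qed
\end{proof}

\section{Conclusion \& Future Work}

Table~\ref{tab-summary} compares the two proofs of the main theorem.
In view of Theorem~\ref{thm-undec}, it is natural to ask whether
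Problem~\ref{prob-dta} is decidable when the alphabets $\Sigma_i$ are
nested.

\begin{table}[htbp]
  \centering\small
  \begin{tabular}{||l|l|l||}\hline\hline
    & Proof in~\cite{Cassez10} & This proof\\ \hline\hline
    Given delay & product, region graph & product, rounding\\ \hline
    Some delay, FA & B\"uchi product, progress flag & take $\Delta=K$\\ \hline
    Some delay, TA & B\"uchi product, non-Zeno automaton & take $\Delta=K$\\ \hline
    Delay bound & cycles in each B\"uchi product & iterate one $h\in H$\\ \hline
    Hardness & two reductions from Theorem~\ref{thm-kozen} & one reduction\\
    \hline\hline
  \end{tabular}
  \medskip
  \caption{Ingredients of the Two Proofs}
  \label{tab-summary}
\end{table}

\end{document}
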